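\documentclass[12pt]{amsart}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\om}{\omega}

\begin{document}
\title[Blaschke product cocycles and harmonic functions]{The Lyapunov spectrum
of Blaschke product cocycles via harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Gonz\'alez-Tokman and
Quas that determines the Lyapunov exponents and Oseledets spaces of the
Perron-Frobenius cocycle of a random expanding Blaschke product, acting on the
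Hardy space of an annulus. The dual of this space is a space of harmonic
functions on a disc, where the cocycle acts by composition. Testing against
functions that vanish to a given order at the random fixed point yields two
estimates, and the theorem follows from them by counting dimensions.

In the final part, we use the same estimates to recover their criterion for
stability of the Lyapunov spectrum.
\end{abstract}
\maketitle

\section{Introduction}
The rate at which correlations decay under an expanding map can be read from the
spectrum of its Perron-Frobenius operator. If the map is chosen afresh at each
step by a stationary process, one has a cocycle of operators instead, and
eigenvalues and eigenspaces give way to Lyapunov exponents and Oseledets spaces.
These can seldom be computed.

Finite Blaschke products, acting on the unit circle, are an exception. For a
single expanding Blaschke product, Bandtlow, Just and Slipantschuk \cite{BJS}
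showed that the non-zero eigenvalues on the Hardy space of an annulus are the
powers of the multiplier at the fixed point in the unit disc, and their
conjugates. Gonz\'alez-Tokman and Quas \cite{GTQ} proved the random counterpart:
the exponents are the multiples of the average logarithmic derivative at a
random fixed point. From this they obtained examples in which the spectrum
collapses under small noise, and a criterion for its stability. The criterion is
studied further by Gonz\'alez-Tokman and Peters \cite{GTP}, and random fixed
points by Gonz\'alez-Tokman and Oldfield \cite{GTO}.

The proof in \cite{GTQ}, the only one we know of, works with rational functions.
It analyses the effect of a Perron-Frobenius operator on the orders of poles,
treats simple poles separately, and introduces an anti-linear inversion to handle
poles outside the disc. Contour estimates give continuity and compactness. An
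approximation argument and Poincar\'e recurrence show that the fast spaces
consist of rational functions, and the exponents are then found from triangular
matrix cocycles. Our purpose is to replace these steps by one identity and a
dimension count.

In Section~\ref{sec:background}, we identify the dual of the Hardy space with a
space of harmonic functions on a disc. The transpose of the Perron-Frobenius
operator of $T$ is then just $u\mapsto u\circ T$, and the rational functions of
\cite{GTQ} are the functionals that extract Taylor coefficients.

In Section~\ref{sec:spectrum}, we prove the main theorem. The mechanism is that
a function vanishing to order $j$ at the random fixed point shrinks under
composition like the $j$th power of the derivative there. The multiplicities
$1,2,2,\ldots$ are the dimensions of the spaces of homogeneous harmonic
polynomials. We use only elementary analysis, Birkhoff's theorem and the
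multiplicative ergodic theorem, which is needed to define the objects in the
statement. No result of \cite{GTQ} is used.

In Section~\ref{sec:stability}, which is not needed for the main theorem, we
derive the stability criterion from the same estimates.

Several ingredients have precedents. The passage to composition operators by
duality is due to \cite{BJS}, where the dual is a sum of two Hardy spaces and the
transpose is block triangular. Harmonic extension underlies the invariance of the
Poisson kernel (see Martin \cite{Martin}), and is used with composition operators
by Ivrii and Urba\'nski \cite{IU}. Shchetka \cite{Shchetka} uses Hilbert-Schmidt
bounds on the same dual space to find mixing rates for Blaschke products with a
common fixed point. Filtering by order of vanishing is the classical way to find
the spectrum of one compact composition operator \cite{CM}, and the description
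of fast spaces as annihilators of slow spaces of the dual cocycle appears in
\cite{GTQ-JMD}.

\section{Statement of Theorems}
We write $D_s=\{|z|<s\}$, $C_s=\{|z|=s\}$ and $A_R=\{R<|z|<1/R\}$. The
Perron-Frobenius operator of a non-constant finite Blaschke product $T$ is
$$
\LL_Tf(z)=\sum_{T(y)=z}\frac{f(y)}{T'(y)}\qquad(z\in C_1).
$$

Throughout, $\sigma$ is an invertible ergodic measure-preserving transformation
of a probability space $(\Omega,\PP)$, and $(T_\om)_{\om\in\Omega}$ is a family of
finite Blaschke products with $\om\mapsto T_\om(z)$ measurable for each $z$. We
assume that for some $0<R<1$,
\begin{equation}\label{eq:hyp}
r:=\esssup_\om\max_{z\in C_R}|T_\om(z)|<R.
\end{equation}
After discarding an invariant null set, $T_\om(\overline{D_R})\subset
\overline{D_r}$ for every $\om$. We set $\LL_\om=\LL_{T_\om}$ and
$T^{(n)}_\om=T_{\sigma^{n-1}\om}\circ\cdots\circ T_\om$, and define
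$\LL^{(n)}_\om$ in the same way. For $x\in D_R$ and $k\ge1$, let
\begin{gather*}
e_{0,x}(z)=\frac1{z-x}+\frac{\bar x}{1-\bar xz}
=\frac1{z-x}-\frac1{z-1/\bar x},\\
e_{k,x}(z)=\frac1{(z-x)^{k+1}},\qquad
e_{-k,x}(z)=\frac{z^{k-1}}{(1-\bar xz)^{k+1}}.
\end{gather*}

\begin{thm}[Lyapunov spectrum {\cite[Theorem 1]{GTQ}}]\label{thm:main}
The operators $\LL_\om$ are compact on the Hardy space $H^2(A_R)$, and the
cocycle that they generate has the following properties.
\begin{enumerate}
\item\label{it:fp} (Random fixed point) The maps $T^{(n)}_{\sigma^{-n}\om}$
converge uniformly on $\overline{D_R}$ to a constant $x_\om\in\overline{D_r}$,
which is measurable in $\om$ and satisfies $T_\om(x_\om)=x_{\sigma\om}$. Moreover
$$
\Lambda:=\int\log|T_\om'(x_\om)|\,d\PP(\om)\in[-\infty,\log(r/R)].
$$
\item\label{it:top} (Top exponent) The largest Lyapunov exponent is $0$. It is
simple, and its Oseledets space is spanned by $e_{0,x_\om}$.
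\item\label{it:collapse} (Collapsed case) If $\Lambda=-\infty$, and in particular
if $T_\om'(x_\om)=0$ with positive probability, then the only other exponent is
$-\infty$, with infinite multiplicity.
\item\label{it:generic} (Generic case) If $\Lambda>-\infty$, then the other
exponents are $\Lambda,2\Lambda,3\Lambda,\ldots$, each with multiplicity $2$. The
Oseledets space of $j\Lambda$ has a basis $f^+,f^-$ with
$$
f^\pm\in e_{\pm j,x_\om}+\lin\{e_{\pm k,x_\om}\colon 0<k<j\}.
$$
\end{enumerate}
\end{thm}

\begin{remark}
Thus $f^+$ and $f^-$ have poles of order exactly $j+1$ at $x_\om$ and
$1/\bar x_\om$ respectively. When $x_\om=0$, the order at $\infty$ is that of the
form $f^-\,dz$, as in \cite{GTQ}.
\end{remark}

\begin{thm}[Stability {\cite[Theorem 5]{GTQ}}]\label{thm:stab}
Let $\mu_1\ge\mu_2\ge\cdots$ be the exponents of $(\LL_\om)$, repeated according
to multiplicity, and let $m=\essinf_\om|T_\om'(x_\om)|$.
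\begin{enumerate}[label=(\alph*)]
\item\label{it:stable} If $m>0$, and $(\LL^\epsilon_\om)$ are strongly measurable
cocycles on $H^2(A_R)$ with $\esssup_\om\|\LL^\epsilon_\om-\LL_\om\|\to0$ as
$\epsilon\to0$, then their exponents satisfy $\mu_k^\epsilon\to\mu_k$ for each $k$.
\item\label{it:unstable} If $m=0$, there are Blaschke product cocycles
$(T^\epsilon_\om)$, each with collapsed spectrum, such that
$\esssup_\om\|\LL_{T^\epsilon_\om}-\LL_\om\|\to0$.
\end{enumerate}
\end{thm}

\section{Background}\label{sec:background}
Let $X=H^2(A_R)$. We write its elements as $f(z)=\sum_{k\in\Z}\hat f_kz^{-k-1}$,
so that $\hat f_k=\frac1{2\pi i}\int_{C_1}f(z)z^k\,dz$, and use the Hilbert norm
$\|f\|^2=\sum|\hat f_k|^2R^{-2|k|}$. This is equivalent to the usual norm, so the
choice does not affect any of the statements.

Set $w^{[k]}=w^k$ for $k\ge0$ and $w^{[k]}=\bar w^{|k|}$ for $k<0$. Let $Y$ be the
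Hilbert space of complex harmonic functions $u(w)=\sum_{k\in\Z}\hat u_kw^{[k]}$ on
$D_R$ with $\|u\|^2=\sum|\hat u_k|^2R^{2|k|}<\infty$. Each of $X$ and $Y$ is the
dual of the other under the pairing
$$
\langle f,u\rangle=\sum_{k\in\Z}\hat f_k\hat u_k.
$$
We record four elementary facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:sup} $\|u\|\le\sup_{D_R}|u|$, by Parseval's identity.
\item\label{H:int} For $\rho<R$, each derivative of $u$ (including $u$ itself) is
bounded on $\overline{D_\rho}$ by a constant times $\|u\|$, by the Cauchy-Schwarz
inequality.
\item\label{H:pair} If $u$ is harmonic near $\overline{D_1}$, then
$\langle f,u\rangle=\frac1{2\pi i}\int_{C_1}fu\,dz$, because $w^{[k]}=w^k$ on $C_1$.
\item\label{H:taylor} The Taylor series of $u$ at $x\in D_R$ is
$\sum_k\langle e_{k,x},u\rangle(w-x)^{[k]}$. Indeed
$e_{0,x}(z)=\sum_kx^{[k]}z^{-k-1}$, so $\langle e_{0,x},u\rangle=u(x)$, and for
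$k\ge1$ we have $k!\,e_{k,x}=\partial_x^ke_{0,x}$ and
$k!\,e_{-k,x}=\partial_{\bar x}^ke_{0,x}$.
\end{enumerate}

\begin{lem}[Duality]\label{lem:dual}
Let $T$ be a finite Blaschke product with
$T(\overline{D_R})\subset\overline{D_r}$. Then $\LL_T$ is a compact operator on
$X$, with norm bounded in terms of $r/R$, and
\begin{equation}\label{eq:dual}
\langle\LL_Tf,u\rangle=\langle f,u\circ T\rangle\qquad(f\in X,\ u\in Y).
\end{equation}
\end{lem}

\begin{proof}
By \ref{H:sup} and \ref{H:int}, $u\mapsto u\circ T$ is a bounded operator on $Y$.
It sends the orthonormal basis $R^{-|k|}w^{[k]}$ to vectors of norm at most
$(r/R)^{|k|}$, so it is Hilbert-Schmidt, with norm bounded in terms of $r/R$. The
same is true of its transpose $S\colon X\to X$. Changing variables along the
covering $T\colon C_1\to C_1$ and using \ref{H:pair},
$$
\frac1{2\pi i}\int_{C_1}\LL_Tf(z)z^k\,dz=\frac1{2\pi i}\int_{C_1}f(z)T(z)^k\,dz
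=\langle f,T^{[k]}\rangle=\langle Sf,w^{[k]}\rangle.
$$
Hence $\LL_Tf$ and $Sf$ have the same Fourier coefficients, and $\LL_T=S$.
\end{proof}

The last display also shows that the coefficients of $\LL_\om f$, and therefore
$\LL_\om f$ itself, are measurable in $\om$. By \eqref{eq:dual},
$\LL^{(n)}_\om=\LL_{T^{(n)}_\om}$, so the lemma applies to $\LL^{(n)}_\om$ for all
$n\ge1$.

Let $\chi_\om(f)=\limsup_n\frac1n\log\|\LL^{(n)}_\om f\|$. We use the
multiplicative ergodic theorem in the following form.

\begin{thm}[{\cite[Theorems 0.1 and 0.2]{VR}}]\label{thm:MET}
Let $(\LL_\om)$ be any strongly measurable cocycle of compact operators on a
separable Banach space $X$, over an invertible ergodic base, with
$\log^+\|\LL_\om\|$ integrable. There is a set $\Sigma\subset\R$, with finitely
many points in each half-line $[t,\infty)$, and for a.e.\ $\om$ there are
subspaces $V_\lambda(\om)$, $\lambda\in\Sigma$, of constant finite positive
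dimension, such that
\begin{enumerate}[label=(\alph*)]
\item $\LL_\om$ maps $V_\lambda(\om)$ onto $V_\lambda(\sigma\om)$;
\item\label{it:back} each non-zero $f\in V_\lambda(\om)$ has
$\chi_\om(f)=\lambda$, and its preimages $f_{-n}\in V_\lambda(\sigma^{-n}\om)$
satisfy $\frac1n\log\|f_{-n}\|\to-\lambda$;
\item\label{it:split} $X=\bigoplus_{\lambda\ge t}V_\lambda(\om)\oplus
\{f\colon\chi_\om(f)<t\}$ for each $t\in\R$.
\end{enumerate}
\end{thm}

These properties determine the Oseledets spaces $V_\lambda(\om)$, which are
therefore complex subspaces in our setting. The finite Lyapunov exponents are the
elements of $\Sigma$, with multiplicities $\dim V_\lambda(\om)$. If $\Sigma$ is
finite, then by \ref{it:split}, $\chi_\om=-\infty$ on a complement of the sum of
the $V_\lambda(\om)$, so that $-\infty$ has infinite multiplicity.

\section{Lyapunov spectrum}\label{sec:spectrum}
Let $\theta=r/R$. Once $x_\om$ has been constructed, we write
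$$
a_\om=T_\om'(x_\om),\qquad
a^{(n)}_\om=\prod_{k=0}^{n-1}a_{\sigma^k\om},\qquad
\delta_n(\om)=\sup_{D_R}\big|T^{(n)}_\om-x_{\sigma^n\om}\big|,
$$
so that $a^{(n)}_\om$ is the derivative of $T^{(n)}_\om$ at $x_\om$.

\begin{lem}[Contraction to the random fixed point]\label{lem:fp}
Part \eqref{it:fp} of Theorem~\ref{thm:main} holds, and for a.e.\ $\om$,
$$
\limsup_{n\to\infty}\tfrac1n\log\delta_n(\sigma^{-n}\om)\le\Lambda.
$$
\end{lem}

\begin{proof}
If $g$ is analytic near $\overline{D_R}$, then
$\diam g(\overline{D_r})\le\theta\diam g(\overline{D_R})$. This inequality is due
to Landau and Toeplitz (see \cite{BMMPR}). To prove it, note that by the maximum
principle the left side is $|g(z)-g(\zeta z)|$ for some $z\in C_r$ and
$\zeta\in C_1$, and apply Schwarz's lemma to $w\mapsto g(w)-g(\zeta w)$.

Taking $g=T^{(n-1)}_{\sigma\om}$, we obtain by induction
$\diam T^{(n)}_\om(\overline{D_R})\le2\theta^n$. The nested compact sets
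$T^{(n)}_{\sigma^{-n}\om}(\overline{D_R})$ therefore shrink to a point
$x_\om=\lim_nT^{(n)}_{\sigma^{-n}\om}(0)\in\overline{D_r}$. This formula shows
that $x_\om$ is measurable and $T_\om(x_\om)=x_{\sigma\om}$. Hence
$\delta_n\le2\theta^n$, and Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|a^{(n)}_\om|\le2\theta^n/(R-r).
\end{equation}
Taking logarithms and integrating, $n\Lambda\le n\log\theta+O(1)$, so
$\Lambda\le\log\theta$.

Since $|T_\om|\le1$ on $D_1$, we have $|T_\om''|\le L:=2(1-R)^{-2}$ on $D_R$. By
Taylor's theorem, $\delta_{k+1}\le|a_{\sigma^k\om}|\delta_k+\frac L2\delta_k^2$,
and so
\begin{equation}\label{eq:product}
\delta_n(\om)\le2\prod_{k=0}^{n-1}\big(|a_{\sigma^k\om}|+L\theta^k\big).
\end{equation}
For $t>0$, we have $|a|+L\theta^k\le(|a|+t)(1+L\theta^k/t)$, and
$\prod_k(1+L\theta^k/t)$ converges. Thus
$\delta_n(\sigma^{-n}\om)\le K_t\prod_{k=1}^n(|a_{\sigma^{-k}\om}|+t)$ for a
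constant $K_t$. By Birkhoff's theorem, the limit superior in the statement is at
most $\int\log(|a_\om|+t)\,d\PP$, which decreases to $\Lambda$ as $t\downarrow0$.
\end{proof}

For $j\ge0$, let
$$
E_j(\om)=\lin\{e_{k,x_\om}\colon|k|\le j\}.
$$
By \ref{H:taylor}, this space has dimension $2j+1$, and its annihilator consists
of the $u\in Y$ with $u(w)=O(|w-x_\om|^{j+1})$. Given a finite sum
$f=\sum c_ke_{k,x_\om}$, we call an index $k$ \emph{extreme} if it is the largest
index with $c_k\ne0$ and $k\ge0$, or the smallest such index and $k\le0$. Every
non-zero $f\in E_j(\om)$ has an extreme index $k$, with $|k|\le j$.

\begin{lem}[Upper and lower estimates]\label{lem:est}
Let $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:upper} There is a constant $K_j$, depending only on $j$, $r$ and
$R$, such that for all $f\in X$,
$$
\dist\big(\LL^{(n)}_\om f,E_j(\sigma^n\om)\big)\le K_j\,\delta_n(\om)^{j+1}\|f\|.
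$$
\item\label{it:lower} If $k$ is extreme for $f=\sum c_le_{l,x_\om}$, then
$\|\LL^{(n)}_\om f\|\ge|c_k|\,|a^{(n)}_\om/2|^{|k|}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:dual}, the distance in \ref{it:upper} is the supremum of
$|\langle f,u\circ T^{(n)}_\om\rangle|$ over the unit vectors $u$ annihilating
$E_j(\sigma^n\om)$. By Taylor's theorem and \ref{H:int}, these satisfy
$|u(w)|\le K_j|w-x_{\sigma^n\om}|^{j+1}$ on $\overline{D_r}$. Hence
$\|u\circ T^{(n)}_\om\|\le K_j\delta_n(\om)^{j+1}$ by \ref{H:sup}.

For \ref{it:lower}, take $u(w)=(w-x_{\sigma^n\om})^{[k]}$, so that
$\|u\|\le2^{|k|}$. The Taylor series of $u\circ T^{(n)}_\om$ at $x_\om$ consists
of $(a^{(n)}_\om)^{[k]}(w-x_\om)^{[k]}$ and terms whose indices $l$ have the same
sign as $k$ and $|l|>|k|$. (For $k=0$ it is the constant $1$.) Since $c_l=0$ for
these $l$, \eqref{eq:dual} and \ref{H:taylor} give
$\langle\LL^{(n)}_\om f,u\rangle=c_k(a^{(n)}_\om)^{[k]}$.
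\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compactness and part \eqref{it:fp} are in Lemmas \ref{lem:dual} and \ref{lem:fp},
and Theorem~\ref{thm:MET} applies. Fix a typical $\om$, and read $0\cdot\Lambda$
as $0$.

First, let $\lambda>(j+1)\Lambda$ and let $f\in V_\lambda(\om)$ be non-zero. By
Lemma~\ref{lem:est}\ref{it:upper}, Lemma~\ref{lem:fp} and
Theorem~\ref{thm:MET}\ref{it:back},
$$
\dist(f,E_j(\om))\le K_j\,\delta_n(\sigma^{-n}\om)^{j+1}\|f_{-n}\|\to0.
$$
Hence $V_\lambda(\om)\subset E_j(\om)$.

Second, by Lemma~\ref{lem:est}\ref{it:lower} and Birkhoff's theorem,
\begin{equation}\label{eq:extreme}
\chi_\om(f)\ge|k|\Lambda\quad\text{whenever $k$ is extreme for $f$.}
\end{equation}
In particular $\chi_\om\ge j\Lambda$ on $E_j(\om)\setminus\{0\}$.

Now suppose that $j\Lambda$ is finite. The first observation gives
\begin{equation}\label{eq:sandwich}
\bigoplus_{\lambda\ge j\Lambda}V_\lambda(\om)\ \subset
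\bigoplus_{\lambda>(j+1)\Lambda}V_\lambda(\om)\ \subset\ E_j(\om).
\end{equation}
By the second, $E_j(\om)$ meets $\{\chi_\om<j\Lambda\}$ only in $0$. By
Theorem~\ref{thm:MET}\ref{it:split}, its dimension is then at most that of the
space on the left. So both inclusions in \eqref{eq:sandwich} are equalities.

Take $j=0$. There is no positive exponent, since $\|\LL^{(n)}_\om\|$ is bounded.
Hence $V_0(\om)=E_0(\om)$, and no other exponent exceeds $\Lambda$. This proves
\eqref{it:top} and \eqref{it:collapse}.

Finally, let $\Lambda>-\infty$ and $j\ge1$. The equalities \eqref{eq:sandwich}
for $j$ and $j-1$ show that no exponent lies strictly between $(j+1)\Lambda$ and
$j\Lambda$, and that
$$
E_j(\om)=E_{j-1}(\om)\oplus V_{j\Lambda}(\om).
$$
So $V_{j\Lambda}(\om)$ has dimension $2$, with a basis
$f^\pm\in e_{\pm j,x_\om}+E_{j-1}(\om)$. If $f^+$ involved some $e_{k,x_\om}$ with
$k\le0$, the smallest such $k$ would be extreme with $|k|<j$, and
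\eqref{eq:extreme} would give $\chi_\om(f^+)>j\Lambda$, a contradiction. In the
same way, $f^-$ involves no $e_{k,x_\om}$ with $k\ge0$. This proves
\eqref{it:generic}.
\end{proof}

\section{Stability of the spectrum}\label{sec:stability}
The triangular inversion in the next lemma, the use of cones and the perturbation
in part \ref{it:unstable} follow \cite{GTQ}. The saving comes from using thin
cones defined by orthogonal projections, so that the angles between fast and slow
spaces never have to be estimated.

Let $s_k(B)=\sup_{\dim V=k}\inf_{f\in V,\,\|f\|=1}\|Bf\|$ be the singular values
of an operator $B$ on $X$. We use the standard description (see
\cite{Ruelle,GTQ-JMD}) of the exponents of a bounded cocycle $(B_\om)$: almost
surely, $\mu_k=\lim_n\frac1n\log s_k(B^{(n)}_\om)$, and
\begin{equation}\label{eq:kingman}
\mu_1+\cdots+\mu_l=\inf_n\frac1n\int\sum_{k\le l}\log s_k(B^{(n)}_\om)\,d\PP(\om).
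\end{equation}

\begin{lem}[Uniform estimates]\label{lem:unif}
Suppose $m>0$ and fix $j\ge0$. There is a $K\ge1$ such that for a.e.\ $\om$ and
all $n\ge1$, writing $A=\LL^{(n)}_\om$ and $\alpha=|a^{(n)}_\om|$, we have
$\|A\|\le K$ and
\begin{align*}
\dist(Af,E_j(\sigma^n\om))&\le K\alpha^{j+1}\|f\|&&\text{for $f\in X$;}\\
\|Af\|&\ge\alpha^j\|f\|/K&&\text{for $f\in E_j(\om)$.}
\end{align*}
\end{lem}

\begin{proof}
Implied constants are independent of $\om$ and $n$. Since
$|a_\om|+L\theta^k\le|a_\om|(1+L\theta^k/m)$, \eqref{eq:product} gives
$\delta_n(\om)=O(\alpha)$. The first two bounds now follow from Lemmas
\ref{lem:dual} and \ref{lem:est}\ref{it:upper}.

The function $\psi=(T^{(n)}_\om-x_{\sigma^n\om})/a^{(n)}_\om$ is $O(1)$ on $D_R$,
with $\psi(x_\om)=0$ and $\psi'(x_\om)=1$. Let $f=\sum_{|k|\le j}c_ke_{k,x_\om}$.
By \ref{H:taylor} and \ref{H:int}, $\langle f,\psi^{[k]}\rangle$ is $c_k$ plus a
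combination, with coefficients $O(1)$, of the $c_l$ with $|l|>|k|$. Solving for
the $c_k$ gives $\|f\|=O(\max_{|k|\le j}|\langle f,\psi^{[k]}\rangle|)$. On the
other hand,
$$
\alpha^{|k|}|\langle f,\psi^{[k]}\rangle|
=|\langle Af,(w-x_{\sigma^n\om})^{[k]}\rangle|\le2^{|k|}\|Af\|.
$$
As $\alpha=O(1)$ by \eqref{eq:cauchy}, the last bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We first prove \ref{it:stable}. Here $\Lambda\ge\log m$ is finite. Fix $j$, take
$K$ from Lemma~\ref{lem:unif}, and by \eqref{eq:cauchy} take $n$ so large that
$\alpha\le1/(4K^2)$ almost everywhere. Let $\eta=m^{nj}/(4K^2)\le1$ and
$\tau=\eta m^{nj}/(8K)$. For small $\epsilon$, the operator
$B=(\LL^\epsilon)^{(n)}_\om$ satisfies $\|B-A\|\le\tau$ almost everywhere.

Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $E_j(\om)$ and
$E_j(\sigma^n\om)$. By the equality in \eqref{eq:sandwich}, $A$ maps the first of
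these spaces into the second. If $\|\Pi f\|=1$ and $\|(1-\Pi)f\|\le\eta$, then
since $\alpha\ge m^n$,
\begin{align*}
\|\Pi'Bf\|&\ge\alpha^j/K-K\eta-2\tau\ge\alpha^j/(2K),\\
\|(1-\Pi')Bf\|&\le K\alpha^{j+1}\eta+2\tau\le\eta\alpha^j/(2K).
\end{align*}
So the cones $\|(1-\Pi)f\|\le\eta\|\Pi f\|$ are preserved, and by iteration
$$
\|(\LL^\epsilon)^{(qn)}_\om f\|\ge(2K)^{-q}|a^{(qn)}_\om|^j\|f\|
\qquad(f\in E_j(\om),\ q\ge1).
$$
Hence $\mu^\epsilon_{2j+1}\ge j\Lambda-\frac1n\log(2K)$. Since $n$ can be
arbitrarily large, and $\mu_1=0$ and $\mu_{2j}=\mu_{2j+1}=j\Lambda$, we obtain
$\liminf_{\epsilon\to0}\mu_k^\epsilon\ge\mu_k$ for every $k$.

Each $s_k$ is $1$-Lipschitz in the operator norm, so \eqref{eq:kingman} and
monotone convergence give
$\limsup_{\epsilon\to0}\sum_{k\le l}\mu^\epsilon_k\le\sum_{k\le l}\mu_k$ for every
$l$. Together these prove \ref{it:stable}.

For \ref{it:unstable}, let $M_x(z)=(z-x)/(1-\bar xz)$. The Blaschke product
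$M_{x_{\sigma\om}}\circ T_\om$ vanishes at $x_\om$, so it equals
$M_{x_\om}\cdot P_\om$ for a Blaschke product $P_\om$. Differentiating,
$$
b_\om:=P_\om(x_\om)=a_\om\,\frac{1-|x_\om|^2}{1-|x_{\sigma\om}|^2},
$$
so $\{|b_\om|<\epsilon\}$ has positive measure. On this set define
$T^\epsilon_\om$ by
$$
M_{x_{\sigma\om}}\circ T^\epsilon_\om=M_{x_\om}\cdot(M_{b_\om}\circ P_\om),
$$
and elsewhere put $T^\epsilon_\om=T_\om$. Then
$|T^\epsilon_\om-T_\om|=O(\epsilon)$ on $\overline{D_1}$, uniformly in $\om$. For
small $\epsilon$ the new cocycle therefore satisfies \eqref{eq:hyp}, and
$\|\LL_{T^\epsilon_\om}-\LL_\om\|=O(\epsilon)$ by \eqref{eq:dual}, \ref{H:sup} and
\ref{H:int}. Since $T^\epsilon_\om(x_\om)=x_{\sigma\om}$, its random fixed point
is still $x_\om$, and this is a critical point whenever $|b_\om|<\epsilon$. By
Theorem~\ref{thm:main}\eqref{it:collapse}, its spectrum is collapsed.
\end{proof}

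\end{document}
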